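# Sharp stability threshold for high-power modes of dual-core photonic crystal fiber couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of the fundamental modes of a dual-core photonic crystal fiber with Kerr nonlinearity at large propagation constant. We prove that the antisymmetric mode is linearly stable if the cores are more than *four core radii* apart, and has an oscillatory instability otherwise, whatever the index contrast. We also obtain the growth rates of the symmetric and antisymmetric modes in closed form.

---

Photonic crystal fibers (PCFs) guide light in a solid core surrounded by a lattice of air holes [1]. In a focusing Kerr material, the holes can stabilize two-dimensional solitons that would otherwise collapse or spread [2]. For a PCF with two cores, Salgueiro and Kivshar [3] computed symmetric, antisymmetric and asymmetric modes, discussed their stability through the power curves, and related switching to the instability of the symmetric mode.

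Symmetry breaking in double wells has since been proved in weakly nonlinear regimes [4,5]. At large amplitude, there are results on positive modes of smooth potentials [6,7], on the stability of single narrow beams [8], and on ground states in flat-bottomed wells [9]. Much less is known about the antisymmetric mode. Discrete models predict that out-of-phase beams are stable at weak coupling [10], while oscillatory instabilities have been found in one-dimensional multi-well models [11,12]. We know of no earlier criterion for the stability of this mode at high power.

In this Letter, we derive such a criterion for the full model of Ref. [3]. Each narrow beam is close to a Townes soliton, so its width oscillates exponentially slowly. Even exponentially weak tunneling between the cores can destabilize these oscillations, and the geometry alone decides whether it does.

The field obeys

$$-i\partial_zE=\Delta E+[n_a+(n_s-n_a)V]E+V|E|^2E, \tag{1}$$

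with $V=1$ in the material, $V=0$ in the holes, and $\nu=n_s-n_a>0$. The holes are discs of radius $r<\Lambda/2$, centered at all sites of a triangular lattice of pitch $\Lambda$ except two, $\pm c$. The core separation is $D=2|c|$ and the core radius is $d=\Lambda-r$. The structure is invariant under $x\to-x$.

We write the propagation constant as $\beta=n_s+k^2$, and set $y=kx$, $t=k^2z$, $a=\nu/k^2$, $\chi(y)=1-V(y/k)$ and $E=ke^{i\beta z}(v+f+ig)$. A real mode $v$ and its small perturbations satisfy

$$S(v):=-\Delta v+v+a\chi v-(1-\chi)v^3=0, \tag{2}$$

$$f_t=L_-g,\quad g_t=-L_+f,\qquad L_\pm=-\Delta+1+a\chi-(2\pm1)(1-\chi)v^2. \tag{3}$$

An eigenvalue $\lambda$ of (3) gives the growth rate $k^2\operatorname{Re}\lambda$ in $z$.

Let $Q$ be the Townes soliton, the positive radial solution of $-\Delta Q+Q=Q^3$. Put $N=\int Q^2$ and $M=\int|y|^2Q^2$, and define $C_Q$ by $Q\simeq C_Q|y|^{-1/2}e^{-|y|}$. Here and below $\simeq$ means that the ratio tends to one. We consider families of solutions of (2) such that, as $k\to\infty$,

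$$\|v-Q(\cdot-q)-\sigma Q(\cdot+q)\|_{H^2}\to0,\qquad q/k\to c. \tag{4}$$

They are called symmetric (A) if $\sigma=1$ and $v$ is even, antisymmetric (B) if $\sigma=-1$ and $v$ is odd, and asymmetric (C) if $\sigma=0$. Their stability is governed by the equation

$$\lambda^4+b\lambda^2-\sigma\gamma=0, \tag{5}$$

$$b=\frac{24\nu C_Q^2d^{3/2}}{M}\sqrt{\frac{\pi r}{\Lambda k}}\;e^{-2kd},\qquad \gamma=\frac{32C_Q^2}{M}\sqrt{\frac{8\pi}{kD}}\;e^{-kD},$$

in the following precise sense.

*Let the cores be disjoint, $D>2d$. Modes of all three types exist for all large $k$, and every family (4) has the following properties for large $k$.*

*(i) Mode C is orbitally stable in $H^1$.*

*(ii) Mode A has exactly one eigenvalue with $\operatorname{Re}\lambda>0$. It is real, with $\lambda\simeq\gamma^{1/4}$ if $D\le4d$ and $\lambda\simeq(\gamma/b)^{1/2}$ if $D>4d$.*

*(iii) If $D\le4d$, mode B has exactly two eigenvalues with $\operatorname{Re}\lambda>0$, and $\lambda\simeq\gamma^{1/4}e^{\pm i\pi/4}$.*

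*(iv) If $D>4d$, mode B is linearly stable. Every $H^1$ solution of (3) stays bounded in $H^1$ for all $t$, up to a multiple of the phase mode $(f,g)=(0,v)$.*

*For merged cores we have the following.*

*(v) If $D\le2d$, there is for all large $k$ an antisymmetric two-beam mode with displaced centers $\pm q$. It has unstable eigenvalues $\lambda\simeq\gamma^{1/4}e^{\pm i\pi/4}$, with $kD$ replaced by $2|q|$ in $\gamma$.*

Statement (i) is the counterpart of the results of Ref. [8] for a step profile. The main new results are (iii) and (iv). We assume $D>2d$ until we reach (v).

The proof uses known properties of $\ell_\pm=-\Delta+1-(2\pm1)Q^2$ [13,14]. With $Z_0=Q+y\cdot\nabla Q$, $Z_j=\partial_jQ$, $Y_0=|y|^2Q$ and $Y_j=y_jQ$ for $j=1,2$,

$$\ell_+Z_0=-2Q,\quad \ell_+Z_j=0,\quad \ell_-Y_0=-4Z_0,\quad \ell_-Y_j=-2Z_j,\quad \textstyle\int QZ_\alpha=0\ \ (\alpha=0,1,2). \tag{6}$$

The operator $\ell_-$ is nonnegative, with kernel spanned by $Q$. The operator $\ell_+$ has one negative eigenvalue, has kernel spanned by $Z_1,Z_2$, and is nonnegative on $Q^\perp$. Also, $Q'/Q\to-1$ and $Q''/Q\to1$ at infinity.

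For $\sigma=\pm1$, the problem splits into the spaces $X_\tau$ of $L^2$ functions of parity $\tau=\pm1$, and we put $(f,g)=\frac12\int fg$. For $\sigma=0$, we put $\tau=0$, $X_0=L^2$ and $(f,g)=\int fg$. We write

$$[T]_\tau(y)=T(y-q)+\tau T(-y-q),\qquad U=[Q]_\sigma,$$

and omit the index when it is clear. A function $T$ has *order* $m$ if $|T|\le C(1+|y|)^mQ$. The beams separate as $k\to\infty$, so the standard localization argument [15] applies in $X_\tau$. It shows that the negative and near-zero eigenvalues of our operators, and their eigenspaces, converge to those for a single free beam. The remaining spectrum stays above a positive constant.

First, we calculate the effect of the holes and construct the modes. Let $q=kc+\xi$ with $\xi=o(k)$, and define

$$R=kd,\qquad \varepsilon=a\int\chi(y)\,Q(y-q)^2dy,\qquad \eta=(a\varepsilon)^{1/2}.$$

Let $e_1,\dots,e_6$ be the unit vectors from $c$ to its six neighbors. The corresponding holes lie at distances $R_l=|k\Lambda e_l-\xi|-kr$ from $q$. Use normal and tangential coordinates $s,s'$ at the nearest point of hole $l$. There $|y-q|$ is, to leading order, $R_l+s+s'^2\Lambda/(2krd)$. Laplace's method then gives

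$$\varepsilon\simeq\sum_l\varepsilon_l,\qquad \varepsilon_l=\frac a2C_Q^2\sqrt{\frac{\pi r}{\Lambda R}}\,e^{-2R_l}, \tag{7}$$

and all other holes contribute exponentially less. Suppose $T=|y|^m(\omega(n)+o(1))Q$ at infinity, with $n=y/|y|$, and similarly for $T'$. The same calculation gives

$$(a\chi[T],[T'])=R^{m+m'}\Big(\sum_l\varepsilon_l\,\omega(e_l)\omega'(e_l)+o(\varepsilon)\Big). \tag{8}$$

For $Z_0,Z_j,Y_0,Y_j,\partial_i\partial_jQ$, the pairs $(m,\omega)$ are $(1,-1)$, $(0,-n_j)$, $(2,1)$, $(1,n_j)$, $(0,n_in_j)$. For any $T$ of order $m$, we also have $\|a\chi[T]\|=O(k^m\eta)$.

Overlaps of the two beams are at most a power of $k$ times $e^{-2|q|}$. The terms $\chi U^2[T]$ are at most a power of $k$ times $\varepsilon^{3/2}$. Since $D>2d$, both are $o(\eta^2)$. Note also that $k^2\eta^2=\nu\varepsilon$.

In particular, $\|S(U)\|=O(\eta)$. We apply the Lyapunov–Schmidt method [16] to the problem

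$$S(U+w)=\sum_j\alpha_j[Q^2Z_j],\qquad (w,[Q^2Z_j])=0,\qquad w\in X_\sigma\cap H^2.$$

The linearized problem is uniformly invertible, because $\ker\ell_+$ is spanned by the $Z_j$ and $\int Q^2Z_j^2>0$. The contraction principle gives a unique small solution $w$. It depends smoothly on $q$, and $\|w\|_{H^2}=O(\eta)$. Any family (4) has this form, with $\alpha=0$, after a shift of $q$ by $o(1)$. For $T\in H^2$ of order zero, expansion in $w$ gives

$$(S(U+w),[T])=(a\chi U,[T])+(w,[\ell_+T])+O(\eta^2). \tag{9}$$

Taking $T=Z_j$ and using (8), we find that the vector $\alpha$ satisfies

$$\alpha\int Q^2Z_1^2=-\sum_l\varepsilon_le_l+o(\varepsilon).$$

Opposite holes have $R_{l'}-R_l\simeq2e_l\cdot\xi$, so each opposite pair contributes nonnegatively to $\sum_l\varepsilon_le_l\cdot\xi$. The nearest hole has $e_l\cdot\xi\ge\sqrt3|\xi|/2$ and carries at least one sixth of $\sum_l\varepsilon_l$. Hence

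$$\sum_l\varepsilon_l\,e_l\cdot\xi\ge \mathrm{const}\cdot\varepsilon|\xi|\min(1,|\xi|).$$

Thus $\alpha\cdot\xi<0$ on the circle $|\xi|=1$, and Brouwer's theorem yields a point inside it where $\alpha=0$. This proves existence. The same inequality shows that $\xi\to0$ for every family (4). From now on, therefore, $\varepsilon_l\simeq\varepsilon/6$ and $b\simeq8R^2\varepsilon/M$. The averages of $n_j$ and $n_in_j$ over the six directions are $0$ and $\delta_{ij}/2$.

Next, we estimate the linearized operators. For $T\in H^2$ of finite order,

$$L_\pm[T]=[\ell_\pm T]+a\chi[T]-2(2\pm1)Uw[T]+O_{L^2}(\eta^2). \tag{10}$$

Although $\|w\|$ is only $O(\eta)$, for $T,T'$ of finite order we have

$$(Uw[T],[T'])=O(\varepsilon),\qquad 6(Uw[Z_i],[Z_j])=-\tfrac12\varepsilon\delta_{ij}+o(\varepsilon). \tag{11}$$

Indeed, the first expression equals $(w,[QTT']_\sigma)+o(\eta^2)$. Write $QTT'=\ell_+T''+\sum_jc_jQ^2Z_j$ with $T''\in H^2$. Then $T''$ is bounded, so $(1-\Delta)T''=O(e^{-2|y|})$. Convolution with the Green function of $1-\Delta$ shows that $T''$ has order zero. The constraint on $w$ removes the sum, and (9) gives $(w,[\ell_+T''])=O(\varepsilon)$. For the second relation, use $6QZ_iZ_j=\ell_+\partial_i\partial_jQ$ together with (8) and (9).

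By (10), $\|L_-[Q]\|=O(\eta)$. So $L_-$ has in $X_\tau$ a single small eigenvalue $\kappa=O(\eta)$. Its eigenfunction, normalized by $(\psi,\psi)=N$, is $\psi=[Q]+O_{H^2}(\eta)$. For $\tau=\sigma$, we have $\kappa=0$ and $\psi\propto v$. For $\tau=-\sigma\ne0$, $\kappa$ is a tunneling splitting, as in linear double wells [17], and we claim that

$$\kappa N\simeq2\sigma I,\qquad I=C_Q^2\sqrt{8\pi/(kD)}\,e^{-kD}=M\gamma/32. \tag{12}$$

This quantity is smaller than the errors in (10), so we derive it from an exact identity. Let $\theta$ be the indicator of the half-plane $y\cdot q>0$, and set

$$F_1=\theta(1-\chi)v^3,\qquad F_2=\theta(1-\chi)v^2\psi,\qquad \tilde F(y)=F(-y),\qquad G_\kappa=(-\Delta+1+a\chi-\kappa)^{-1}.$$

Then $v=G_0(F_1+\sigma\tilde F_1)$, $\psi=G_\kappa(F_2-\sigma\tilde F_2)$ and $\int F_1\psi=\int F_2v$. Since $G_\kappa-G_0=\kappa G_0G_\kappa$, it follows that

$$\kappa\int(G_0F_1)(G_\kappa F_2)=\sigma\int\big(F_2\,G_0\tilde F_1+F_1\,G_\kappa\tilde F_2\big). \tag{13}$$

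Outside fixed discs around $\pm q$, the functions $v$ and $\psi$ solve equations $\Delta\phi=m\phi$ with $m(y)\ge0.9$. By the maximum principle, they are $O(e^{-3|y-q|/4}+e^{-3|y+q|/4})$. Thus $F_1(q+y)$ and $F_2(q+y)$ tend to $Q^3(y)$ and are bounded by $Ce^{-9|y|/4}$. In particular, the integral on the left of (13) tends to $N$.

The kernel of $G_\kappa$ lies between those of $(-\Delta+1-\kappa)^{-1}$ and $(-\Delta+1+a-\kappa)^{-1}$. Since $a$ and $\kappa$ are $O(k^{-2})$, these two agree to leading order at distances $O(k)$. With $e=q/|q|$,

$$G_\kappa(q+y,-q-y')\simeq(16\pi|q|)^{-1/2}e^{-2|q|}e^{-e\cdot(y+y')},$$

and the same holds for $G_0$. For $|y|+|y'|\le|q|$, dominated convergence applies. The remaining region, which contains the logarithmic singularity of the kernel, is exponentially smaller by the bound on $F_{1,2}$. Moreover, $Q=(1-\Delta)^{-1}Q^3$ gives $\int Q^3e^{-e\cdot y}=\sqrt{8\pi}\,C_Q$. As $2|q|=kD+o(1)$, each term on the right of (13) is $\simeq\sigma I$. This proves (12).

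Now pair the expansion (10) of $L_-[Y_\alpha]$ with $\psi$, and use $L_-\psi=\kappa\psi$. Replacing $\psi$ by $[Q]$ in the perturbation terms costs $O(k^2\eta^2)=O(\varepsilon)$. By (6), (8) and (11),

$$(\psi,[Z_0])\simeq\tfrac14R^2\varepsilon,\qquad (\psi,[Z_j])=o(k\varepsilon). \tag{14}$$

To obtain the dispersion relation, let $\Gamma$ be the inverse of $L_-$ on $\psi^\perp$, extended by $\Gamma\psi=0$. It is uniformly bounded. On $X_\tau\oplus\mathbb C$, define

$$\mathcal B(\mu,\zeta)=\begin{pmatrix}L_+-\mu\Gamma&-\psi\\-(\psi,\cdot)&\zeta\end{pmatrix}.$$

For $\tau=-\sigma\neq0$, we have $L_-^{-1}=\Gamma+\psi(\psi,\cdot)/(\kappa N)$. When $\zeta=\kappa N/\mu$, eliminating the scalar component therefore turns $\mathcal B$ into $L_+-\mu L_-^{-1}$. A kernel of $\mathcal B$ then gives eigenvalues of (3) with $\lambda^2=-\mu$.

For a single free beam, $\mathcal B(0,0)$ has the quadratic form $\int f\ell_+f-2s\int Qf$. This form is nonnegative when $\int Qf=0$, and negative at $(f,s)=(Q,0)$. So it has exactly one negative direction. By (6), its kernel is spanned by $(Z_0,-2)$ and $(Z_j,0)$.

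Put $\Phi_0=([Z_0],-2)$ and $\Phi_j=([Z_j],0)$, and let $\Pi$ project onto their orthogonal complement. For large $k$ and small $\mu,\zeta$, the operator $\Pi\mathcal B\Pi$ has a uniformly bounded inverse on that complement. Hence $\mathcal B$ is invertible exactly when the $3\times3$ Schur complement

$$H_{\alpha\alpha'}=(\Phi_\alpha,\mathcal B\Phi_{\alpha'})-\big(\Pi\mathcal B\Phi_\alpha,(\Pi\mathcal B\Pi)^{-1}\Pi\mathcal B\Phi_{\alpha'}\big)$$

is invertible. For real $\mu,\zeta$, the operator $\mathcal B$ has one more negative eigenvalue than $H$.

By (6), the matrix $([Z_\alpha],\Gamma[Z_{\alpha'}])$ tends to $\frac14\operatorname{diag}(M,N,N)$. Equations (8), (10), (11) and (14) then give

$$\begin{aligned}(\Phi_0,\mathcal B\Phi_0)&=2R^2\varepsilon-M\mu/4+4\zeta+o(k^2\varepsilon+|\mu|),\\(\Phi_0,\mathcal B\Phi_j)&=o(k\varepsilon+|\mu|),\\(\Phi_i,\mathcal B\Phi_j)&=(\varepsilon-N\mu/4)\delta_{ij}+o(\varepsilon+|\mu|).\end{aligned}$$

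In the first line, $(a\chi[Z_0],[Z_0])$ and $4(\psi,[Z_0])$ each supply $R^2\varepsilon$. In the last line, the hole term and the second relation in (11) each supply $\varepsilon\delta_{ij}/2$.

Set $p_0=k^2\varepsilon+|\mu|+|\zeta|$ and $p_1=p_2=\varepsilon+|\mu|$. As $k\to\infty$ and $\mu,\zeta\to0$,

$$\|\mathcal B\Phi_0\|=O(k\eta+|\mu|+|\zeta|)=o(\sqrt{p_0}),\qquad \|\mathcal B\Phi_j\|=O(\eta+|\mu|)=o(\sqrt{p_j}).$$

These bounds control the second term of $H$, and we arrive at

$$H_{\alpha\alpha'}=h_\alpha\delta_{\alpha\alpha'}+o(\sqrt{p_\alpha p_{\alpha'}}),\qquad h_0=2R^2\varepsilon-\frac{M\mu}4+4\zeta,\qquad h_1=h_2=\varepsilon-\frac{N\mu}4. \tag{15}$$

The instabilities follow from (15). Take $\tau=-\sigma\ne0$ and $\zeta=\kappa N/\mu$. By (12),

$$\det H=-\frac M{4\mu}(\mu^2-b\mu-\sigma\gamma)\,h_1^2+o(p_0p_1^2). \tag{16}$$

This is Eq. (5), multiplied by a factor that describes transverse oscillations of the beams. The ratio $b^2/\gamma$ is proportional to $k^{-1/2}e^{k(D-4d)}$.

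If $D\le4d$, then $b=o(\sqrt\gamma)$, and the roots of the quadratic are $\mu_*\simeq\pm\sqrt{\sigma\gamma}$. If $D>4d$, then $\gamma/b=o(\varepsilon)$, and we take the root $\mu_*\simeq-\sigma\gamma/b$. Fix any small $\vartheta>0$. In both cases, the first term of (16) is comparable to $p_0p_1^2$ on the circle $|\mu-\mu_*|=\vartheta|\mu_*|$, and it has one zero inside. Since $\det H$ is analytic in $\mu$, Rouché's theorem gives a zero $\mu\simeq\mu_*$ of $\det H$. This produces the eigenvalues listed in (ii) and (iii).

To exclude further instabilities, take $\mu=0$ and $\zeta=-\varepsilon$ in either parity sector. By (15), $H$ is positive definite, so $\mathcal B$ is invertible with one negative eigenvalue. Eliminating the negative scalar entry shows that

$$L_++\varepsilon^{-1}\psi(\psi,\cdot)\quad\text{is positive definite}. \tag{17}$$

Since $([Q],L_+[Q])<0$, it follows that $L_+$ is invertible and has exactly one negative eigenvalue in each sector.

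In the sector $\tau=\sigma$, the flow (3) conserves $(\psi,f)$ and the energy $\mathcal E=(f,L_+f)+(g,L_-g)$. By (17), the sum $\mathcal E+\varepsilon^{-1}(\psi,f)^2$ controls the $H^1$ norms of $f$ and of $g$ modulo $v$. This sector is therefore linearly stable. For $\sigma=0$ it is the whole space. Then $L_+$ and $L_-$ are both positive definite on $v^\perp$, which is the Lyapunov criterion for orbital stability [18]. As Eq. (1) is locally well posed in $H^1$ and conserves energy and power [19], this proves (i).

In the sector $\tau=-\sigma$, the form $\mathcal E$ is nondegenerate. By (12), it has one negative direction for mode A and two for mode B. Its Hermitian extension vanishes on the unstable eigenspace, because it is conserved and those solutions decay as $t\to-\infty$. The unstable eigenspace thus has dimension at most one for A and two for B. This completes (ii) and (iii). The eigenvalue in (ii) is real because the spectrum is invariant under conjugation.

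For (iv), the energy is indefinite, so we use a second conserved quantity. Let $\sigma=-1$, $\tau=1$ and $D>4d$, and choose

$$\mu_0=(\varepsilon\gamma/b)^{1/2},\qquad \zeta=\kappa N/\mu_0<0.$$

Then $\mu_0=o(\varepsilon)$ and $|\zeta|=o(k^2\varepsilon)$, so $H$ is again positive definite. Eliminating the scalar entry shows that $L_+-\mu_0L_-^{-1}$ is positive definite. The operator

$$\begin{pmatrix}L_+&\sqrt{\mu_0}\\\sqrt{\mu_0}&L_-\end{pmatrix}$$

is congruent both to $(L_+-\mu_0L_-^{-1})\oplus L_-$ and to $L_+\oplus(L_--\mu_0L_+^{-1})$. Each of $L_\pm$ is invertible with one negative eigenvalue, so $L_--\mu_0L_+^{-1}$ is positive definite too. Differentiation along (3) shows that $(f,L_-^{-1}f)+(g,L_+^{-1}g)$ is conserved. Hence so is

$$\big(f,(L_+-\mu_0L_-^{-1})f\big)+\big(g,(L_--\mu_0L_+^{-1})g\big).$$

For fixed $k$, this form is equivalent to the squared $H^1$ norm. Together with the stability of the sector $\tau=\sigma$, this proves (iv).

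Finally, we turn to merged cores, $D\le2d$, where the repulsion of the out-of-phase beams moves them off the lattice sites. Let

$$\rho(x)=\min\{|x|,\ \operatorname{dist}(x,\text{holes})\},\qquad \rho_*=\sup\rho.$$

The point on the ray through $c$ with $|x|=(D/2+d)/2$ shows that $\rho_*\ge3\Lambda/4-r/2>\Lambda/\sqrt3-r$. Far from the cores, $\rho\le\Lambda/\sqrt3-r$, so the maximizers of $\rho$ form a nonempty compact set.

At each maximizer, $|x|=\rho_*$. Otherwise $|x|>\rho_*$, and $x$ is a local maximum of the distance to the holes. It is then a Voronoi vertex of the remaining sites, that is, either $\pm c$ or the center of a lattice triangle. The first case is excluded by $|c|\le d$, and the second by $\rho_*>\Lambda/\sqrt3-r$.

The Lyapunov–Schmidt construction of $w$, with $\sigma=-1$, applies uniformly for $q/k$ in a small closed neighborhood of the maximizers. Now, for some $m$,

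$$\|w\|_{H^2}^2=O\big(a\,(a\chi U,U)+k^me^{-4|q|}\big).$$

Let $J$ be the action, with $J'=S$, and let $J_0$ be its value for one free beam. Expanding in $w$ and in the overlap gives

$$J(U+w)-J_0\simeq\tfrac12(a\chi U,U)+\tfrac12\int Q^3(y)Q(y+2q)\,dy=e^{-2k\rho(q/k)+o(k)}.$$

Therefore $J(U+w)$ has an interior minimum in $q$, and there $q/k$ approaches the set of maximizers. At the minimum, $\sum_j\alpha_j([Q^2Z_j],\partial_{q_i}(U+w))=0$. The matrix of this system tends to a nonzero multiple of the identity, so $\alpha=0$ and $U+w$ solves (2).

For this mode, $|q|/k\to\rho_*$ and $\varepsilon\le e^{-2|q|+o(k)}$. Equations (9) and (10) hold with $\eta^2$ replaced by $e^{-2|q|+o(k)}$, and this quantity then bounds the left sides of (11) and (14). The proof of (12) is unchanged, with $2|q|$ in place of $kD$. The Schur complement becomes

$$H=\operatorname{diag}\big(4\zeta-M\mu/4,\,-N\mu/4,\,-N\mu/4\big)+O(e^{-2|q|+o(k)})+o(|\mu|+|\zeta|).$$

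Near $\mu=\pm i\sqrt\gamma$, both $|\mu|$ and $|\zeta|$ equal $e^{-|q|+o(k)}$, which dominates the first error term. Rouché's theorem applies as before and proves (v).

In conclusion, the high-power antisymmetric mode of a dual-core PCF is linearly stable precisely when

$$D>4(\Lambda-r).$$

Since $r<\Lambda/2$, the three closest designs, $D=\Lambda,\ \sqrt3\Lambda,\ 2\Lambda$, are unstable for every hole size. For $D=\sqrt7\Lambda$ and $D=3\Lambda$, stability requires $r/\Lambda>1-\sqrt7/4\approx0.339$ and $r/\Lambda>1/4$, respectively. For the values $r=0.75$, $\Lambda=2$ used in Ref. [3], the threshold is $D=5$. The power curves cannot reveal it: for disjoint cores, (17) implies $(v,L_+^{-1}v)<0$, so the power increases with $\beta$ on both sides of the threshold.

These results are asymptotic in $\beta$. We do not estimate where that regime begins or prove that these modes connect to the low-power branches, and the statements on modes A and B concern the linearized dynamics.
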